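# A finite-$n$ large deviation principle for the occupancy process, with optimal error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dupuis, Nuzman and Whiting proved a sample-path large deviation principle for the occupancy counts of $r\sim\beta n$ balls in $n$ urns. We replace it by two inequalities that hold for every $n$, every $r$, every initial state and every set of paths. If sets are enlarged by $K$ urns, the error in the exponent is $O(r/K^2)$. For $r\asymp n$ and $K\lesssim\sqrt n$ this order is optimal in both inequalities. It follows that the Laplace principle for Lipschitz functionals converges at the exact rate $n^{-2/3}$. It also follows that the local large deviation principle holds in tubes of any width $\delta_n\to0$ with $n\delta_n\to\infty$.

## 1. Introduction

### 1.1 Setting

Fix an integer $I\ge0$ and put $d=I+2$. Balls are thrown independently and uniformly into $n$ urns. The *level* of an urn is its number of balls if that number is at most $I$, and is $*:=I+1$ otherwise. Initially $a_i$ urns are at level $i$.

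Let $N_i(k)$ be the number of urns at level $i$ after $k$ throws. Let $M_i(k)$ be the number of these throws that hit an urn then at level $i$. Both are interpolated linearly between integers.

Fix an integer $r\ge1$. For $m=(m_0,\dots,m_I,m_*):[0,r]\to\mathbb R^d$, put $m_{-1}=0$ and
$$\nu^m_i=a_i+m_{i-1}-m_i\quad(i\le I),\qquad \nu^m_*=a_*+m_I .$$
Let $\mathcal A$ be the set of $m$ with nondecreasing coordinates such that $m(0)=0$, $\sum_i m_i(t)=t$ and $\nu^m\ge0$. Then $M\in\mathcal A$ and $\nu^M=N$. The set $\mathcal A$ is convex, and is compact for the distance
$$\|m-m'\|=\max_{i\le I}\ \sup_{t\le r}|m_i(t)-m_i'(t)| .$$
For $i\le I$ we have $m_i=\sum_{j\le i}(a_j-\nu_j^m)\in[0,n]$. Hence
$$d^{-1}\|m-m'\|\le\sup_t|\nu^m(t)-\nu^{m'}(t)|_\infty\le2\|m-m'\|. \tag{1}$$

With $D$ denoting relative entropy, define
$$S(m)=\int_0^r D\big(\dot m(t)\,\|\,\nu^m(t)/n\big)\,dt .$$
The map $\gamma(x)=\nu^m(nx)/n$ identifies $\mathcal A$ with the valid occupancy paths of [1] on $[0,r/n]$ that start at $a/n$. Under this map $S(m)=nJ(\gamma)$, where $J$ is the rate function (2.2) of [1].

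The functionals $J$ and $S$ are nonnegative, convex and lower semicontinuous [1]. The functional $S$ vanishes at the path $z\in\mathcal A$ that solves $\dot z=\nu^z/n$.

For $A\subset\mathcal A$ and $w\in\mathcal A$, write
$$S(A)=\inf_A S,\qquad A^K=\{m\in\mathcal A:\|m-w\|\le K\text{ for some }w\in A\},\qquad S_K(w)=S(\{w\}^K).$$

### 1.2 Previous results

The main theorem of Dupuis, Nuzman and Whiting [1, Theorem 2.2] concerns $\Gamma^n(x)=N(\lfloor nx\rfloor)/n$, $0\le x\le\beta$. For fixed $I$ and $\beta$ and convergent initial states, it says that $\Gamma^n$ satisfies the large deviation principle (LDP) with rate function $J$. Boucheron, Gamboa and Léonard [2] proved an LDP for the full occupancy measure. Later LDPs cover coloured balls [3], Bose–Einstein and Fermi–Dirac statistics [4], and general jump processes with vanishing rates [5]. These are limit theorems for fixed sets of paths, with an unspecified $o(n)$ error in the exponent.

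Finer results are known in special situations:

- refined asymptotics [6] and moderate deviations [7] for the final number of empty urns;
- moderate deviation limit theorems for density-dependent chains near their fluid limit [8];
- non-asymptotic upper bounds for *convex* sets of trajectories of walks with independent increments [9].

To my knowledge, neither a two-sided finite-$n$ form of the occupancy LDP nor the order of its error term was known.

### 1.3 New results

**Theorem 1.** There is an absolute constant $C_0$ such that the following holds with $C_I=C_0d^8$. For all $n,r\ge1$, all initial states $a$, all $K\ge C_I$ and all $A\subset\mathcal A$,
$$P(M\in A)\le\exp\Big(-S(A^K)+C_I\frac r{K^2}\Big), \tag{2}$$
$$P(M\in A^K)\ge\exp\Big(-S(A)-C_I\frac r{K^2}\Big). \tag{3}$$
If moreover $K^2\ge C_Ir$, then (2) holds with no error term.

No regularity is assumed, and paths may run along the boundary where transition probabilities vanish. The ratio $r/n$ is arbitrary, and $I$ may grow with $n$.

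In the scaling of [1], put $\beta=r/n$ and $\delta=2K/n$. Then sets are enlarged by at most $\delta$ in the uniform norm, and the error in the exponent is $4C_I\beta/(n\delta^2)$. For fixed $I$ and $\beta$, this is $o(n)$ as soon as $n\delta\to\infty$, and it is bounded at the central limit scale $\delta\asymp n^{-1/2}$. Sets defined by the endpoint give the same inequalities for the final occupancy vector, with the explicit rate function of [1, Theorems 2.5 and 2.7].

**Theorem 2 (optimality).** For each $\eta\in(0,1]$ there is $c=c(\eta)\in(0,1)$ with the following property. If $a_0\ge\eta n$, $r\ge\eta n$ and $1\le K\le c\sqrt n$, then
$$P\big(S_K(M)<cn/K^2\big)\le e^{-cn/K^2}. \tag{4}$$
Consequently the sets $A=\{w:S_K(w)\ge cn/K^2\}$ and $B=\{z\}$ satisfy
$$P(M\in A)\ge\tfrac12e^{-S(A^K)+cn/K^2},\qquad P(M\in B^K)\le e^{-S(B)-cn/K^2}.$$

So for $r\asymp n$, neither error term in Theorem 1 can be reduced in order. I make no claim that the power $d^8$ is optimal.

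**Corollary 3 (rate in the Laplace principle).** There is an absolute constant $C$ such that every $1$-Lipschitz $F:\mathcal A\to\mathbb R$ satisfies
$$\Big|\log Ee^{F(M)}-\max_{\mathcal A}(F-S)\Big|\le Cd^8r^{1/3}.$$
If $a_0,r\ge\eta n$ and $n$ is large, errors of size at least $c'(\eta)n^{1/3}$ occur with either sign. After division by $n$, the worst-case rate for $r\asymp n$ is therefore exactly $n^{-2/3}$.

**Corollary 4 (shrinking tubes).** Fix $I$ and $\beta$, and suppose $\Gamma^n(0)\to\alpha$. The bounds of [1, Theorem 2.2] follow from Theorem 1. Suppose further that $\delta_n\to0$, $n\delta_n\to\infty$ and $|\Gamma^n(0)-\alpha|=o(\delta_n)$. Then every continuous $\gamma$ with $\gamma(0)=\alpha$ satisfies
$$\frac1n\log P\Big(\sup_{x\le\beta}|\Gamma^n(x)-\gamma(x)|_\infty\le\delta_n\Big)\to-J(\gamma).$$
This fails in general if $n\delta_n$ is bounded.

**Method.** The upper bound rests on a strong convexity property of $S$ that holds up to the boundary. We combine it with an entropy argument in the style of Csiszár [10] and a random rounding of dual variables in the style of Maurey [11]. The lower bound uses an $\ell^1$-penalised exponential tilt and a confinement estimate in boxes of increasing width.

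The Poisson representation of occupancy problems is classical and underlies the explicit formulas of [1]. The order $r/K^2$ is suggested by small-deviation estimates for random walks [12] and by the energy of Brownian taut strings [13].

Below, $C$ denotes absolute constants.

## 2. Strong convexity

Let $m\in\mathcal A$ and $\varepsilon>0$, and put $\lambda_i=\dot m_i/(\nu_i^m+\varepsilon)$. Consider a single urn that receives balls at rate $\lambda_i(t)$ while at level $i$. Let $\mathsf Q_k$ be the law of its arrival times on $[0,r]$ when it starts at level $k$. Let $\mathsf Q^m$ be the finite measure on pairs (initial level, arrival times) obtained by giving initial level $k$ the mass $a_k+\varepsilon$.

The vector $(\nu_i^m+\varepsilon)_i$ solves the forward equation of this urn, which is linear with bounded coefficients. So under $\mathsf Q^m$, level $i$ has mass $\nu_i^m(t)+\varepsilon$ at time $t$, and arrivals at level $i$ have intensity $\dot m_i(t)\,dt$.

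Suppose $\mathsf Q'$ has the same initial masses and bounded rates $\lambda'$, with $\lambda_i=0$ wherever $\lambda_i'=0$. Girsanov's formula for counting processes gives
$$D(\mathsf Q^m\|\mathsf Q')=\int_0^r\sum_i(\nu^m_i+\varepsilon)\Big(\lambda_i\log\frac{\lambda_i}{\lambda_i'}-\lambda_i+\lambda_i'\Big)dt. \tag{5}$$
Put $S^\varepsilon(m)=\int_0^r\sum_i\dot m_i\log(n\lambda_i)\,dt$. By monotone convergence, $S^\varepsilon(m)\uparrow S(m)$ as $\varepsilon\downarrow0$.

**Lemma 5.** For $m,m'\in\mathcal A$ and $\bar m=(m+m')/2$,
$$S(m)+S(m')\ge2S(\bar m)+\frac14\max_{i\le I}\int_0^r(\dot m_i-\dot m_i')^2dt .$$

*Proof.* Apply (5) twice. The linear terms cancel, so
$$S^\varepsilon(m)+S^\varepsilon(m')-2S^\varepsilon(\bar m)=D(\mathsf Q^m\|\mathsf Q^{\bar m})+D(\mathsf Q^{m'}\|\mathsf Q^{\bar m}).$$
Fix $i\le I$. The urn receives at most one ball at level $i$. Let $\tau_i$ be its arrival time, with $\tau_i=\infty$ if there is none.

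The images of the three measures under $\tau_i$ have densities $x=\dot m_i$, $y=\dot m_i'$ and $(x+y)/2$ on $[0,r]$. The atom of the third image at $\infty$ is also the average of the other two atoms, so the atoms make a nonnegative total contribution. By data processing and Pinsker's inequality, the right side is at least
$$\int_0^r\Big(x\log\frac{2x}{x+y}+y\log\frac{2y}{x+y}\Big)dt\ge\int_0^r\frac{(x-y)^2}{2(x+y)}\,dt\ge\frac14\int_0^r(x-y)^2dt.$$
Let $\varepsilon\downarrow0$. ∎

Taking $m'=z$ and using Cauchy–Schwarz gives
$$S(m)\ge\|m-z\|^2/(4r). \tag{6}$$

For step functions $\mu=(\mu_0,\dots,\mu_I)$ on $[0,r]$, define
$$\langle\mu,m\rangle=\sum_{i\le I}\int_0^r\mu_i\dot m_i\,dt,\qquad |\mu|_2^2=\sum_{i\le I}\int_0^r\mu_i^2dt,\qquad Z(\mu)=\max_{m\in\mathcal A}\big(\langle\mu,m\rangle-S(m)\big).$$

**Lemma 6.** If $\xi$ is a centred random step function taking finitely many values, then $EZ(\mu+\xi)\le Z(\mu)+d\,E|\xi|_2^2$.

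*Proof.* Let $m^\circ$ attain $Z(\mu)$. For $m\in\mathcal A$ put $x=\max_{i\le I}\|\dot m_i-\dot m_i^\circ\|_{L^2}$. The midpoint of $m$ and $m^\circ$ does no better than $m^\circ$, so Lemma 5 gives
$$\langle\mu,m\rangle-S(m)\le Z(\mu)-x^2/4 .$$
Also $\langle\xi,m-m^\circ\rangle\le\sqrt d\,|\xi|_2\,x$. Maximising over $x$ yields $Z(\mu+\xi)\le Z(\mu)+\langle\xi,m^\circ\rangle+d|\xi|_2^2$. Take expectations. ∎

## 3. The upper bound

We first compare the discrete-time process with the continuous-time functional $S$, by averaging over a random clock.

**Lemma 7.** For each integer $L\ge1$ there is a random path $\bar M\in\mathcal A$, determined by the first $r+L$ throws, such that $\|\bar M-M\|\le\sqrt L+1$ and
$$Ee^{\langle\mu,\bar M\rangle}\le e^{Z(\mu)+r/L}\quad\text{for all }\mu .$$

*Proof.* **The clock.** On a separate probability space, with expectation $E'$, place $L$ tokens in a queue at time $0$. For each $j=1,\dots,r$, one more token arrives at an independent uniform time in $(j-1,j)$. Every token leaves after an independent exponential time of mean $L$.

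Let $W(t)$ be the number of tokens present, and let $\Xi(t)\le r+L$ be the number of departures by time $t\le r$. Then $W(t)$ is a sum of independent indicators, with
$$E'W(t)=Le^{-t/L}+\int_0^te^{-(t-s)/L}ds=L,\qquad\operatorname{Var}W(t)\le L .$$
The number of arrivals in $(0,t]$ has mean $t$ and differs from $t$ by at most $1$. Hence $E'\Xi(t)=t$ and $E'|\Xi(t)-t|\le\sqrt L+1$.

Define $\bar M(t)=E'M(\Xi(t))$. Then $\bar M\in\mathcal A$. Since each $M_i$ is $1$-Lipschitz, $\|\bar M-M\|\le\sqrt L+1$.

Put $p_k(t)=P'(\Xi(t)=k)$ and $q_k(t)=E'[W(t)/L;\ \Xi(t)=k]$. The function $q_k$ is the density of the $(k+1)$st departure time, so $\int_0^rq_k\le1$. By Jensen's inequality and $x\log x\le x^2-x$,
$$\sum_kq_k\log\frac{q_k}{p_k}\le E'\Big[\frac WL\log\frac WL\Big]\le\frac1L .$$

**The entropy bound.** Let $Q$ be any law of the first $r+L$ throws. Put $\theta(k)=E_Q[M(k+1)-M(k)]$ and $\gamma(k)=E_QN(k)/n$. The chain rule, data processing and joint convexity of $D$ give
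$$D(Q\|P)\ge\sum_{k<r+L}D(\theta(k)\|\gamma(k)).$$
The path $m=E_Q\bar M\in\mathcal A$ satisfies
$$\dot m=\sum_{k<r+L}q_k\theta(k),\qquad \nu^m/n=\sum_{k\le r+L}p_k\gamma(k).$$
By the log-sum inequality,
$$D(\dot m\|\nu^m/n)\le\sum_{k<r+L}q_kD(\theta(k)\|\gamma(k))+\frac1L .$$
Integrating gives $S(m)\le D(Q\|P)+r/L$. The Gibbs variational formula now yields
$$\log Ee^{\langle\mu,\bar M\rangle}=\max_Q\big(\langle\mu,E_Q\bar M\rangle-D(Q\|P)\big)\le Z(\mu)+r/L.\qquad∎$$

**Proposition 8.** If $K\ge10\sqrt{2d}$, then $Ee^{S_K(M)}\le\exp(Cd+Cd^2r/K^2)$.

*Proof.* Put $\kappa=K/10$, and let $L$ be the power of two in $(\kappa^2/(4d),\kappa^2/(2d)]$. Lengthening the time interval can only increase $S_K(M)$. We therefore assume that $L$ divides $r$ and prove the bound $\exp(Cd^2r/\kappa^2)$. Rounding $r$ up to a multiple of $L$ then accounts for the term $Cd$.

**Test functions.** We use a family $(\chi_e)$ in which each function is supported on a single coordinate $i\le I$ and has a depth $q=q(e)$. For each $i\le I$ the family contains:

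- the *coarse* functions $1_{[0,jL]}$, $1\le j\le r/L$, all of depth $0$;
- for each dyadic subinterval of length $L2^{-q}\ge2$ of a block $[(j-1)L,jL]$, a *fine* function of depth $q$, equal to $\frac12$ on the left half and $-\frac12$ on the right half.

There are at most $2d2^qr/L$ functions of depth $q$. Put $\kappa_e=\kappa2^{-q/4}$.

Let $u$ be a difference of two paths in $\mathcal A$. A coarse function measures $u_i(jL)$. A fine function measures the value of $u_i$ at the midpoint of its interval minus the average of the values at the endpoints. So if $|\langle\chi_e,u\rangle|\le\kappa_e$ for all $e$, then
$$\|u\|\le\kappa+\kappa\sum_{q\ge0}2^{-q/4}+\tfrac12\le8\kappa .$$
Define
$$\Psi(w)=\min\{S(m):m\in\mathcal A,\ |\langle\chi_e,m-w\rangle|\le\kappa_e\text{ for all }e\}.$$
Since $8\kappa+\sqrt L+1\le K$, we have $S_K(M)\le\Psi(\bar M)$.

As a function of the vector $(\langle\chi_e,w\rangle)_e$, this minimum is proper, convex and lower semicontinuous. Writing $\mu_c=\sum_ec_e\chi_e$, the Fenchel–Moreau theorem gives
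$$\Psi(w)=\sup_c\Big(\langle\mu_c,w\rangle-Z(\mu_c)-\sum_e\kappa_e|c_e|\Big). \tag{7}$$

**Rounding.** Put $h_e=2(q+1)/\kappa_e$ and $\mathbb L=\prod_eh_e\mathbb Z$. Given $c$, we construct a random $c'\in\mathbb L$.

Round each fine coefficient independently to a neighbouring multiple of $h_e$, preserving its mean. Then $\operatorname{Var}c_e'\le h_e|c_e|$.

For the coarse coefficients $c_1,\dots,c_{r/L}$ of a given coordinate, let $s_j=\sum_{l\ge j}c_l$, with $s_{r/L+1}=0$. Let $h=2/\kappa$, and let $U$ be an independent uniform variable on $[0,1)$. Put
$$s_j'=h\lfloor s_j/h+U\rfloor,\qquad c_j'=s_j'-s_{j+1}' .$$

In both cases $Ec'_e=c_e$, and $c'_e$ is either zero or of the same sign as $c_e$. Hence $E|c_e'|=|c_e|$.

The coarse part of $\mu_{c'}-\mu_c$ equals $s_j'-s_j$ on the $j$th block, so it is bounded by $2/\kappa$. The fine functions are orthogonal to it and to each other. Therefore
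$$d\,E|\mu_{c'}-\mu_c|_2^2\le\frac{4d^2r}{\kappa^2}+\sum_{e\text{ fine}}\frac{d\,h_eL2^{-q}}4|c_e|\le\frac{4d^2r}{\kappa^2}+\frac12\sum_e\kappa_e|c_e|.$$
The last step uses $dL\le\kappa^2/2$ and $(q+1)2^{-q/2}\le2$.

By Lemma 6, the expression in parentheses in (7) is at most
$$\frac{4d^2r}{\kappa^2}+E\Big[\langle\mu_{c'},w\rangle-Z(\mu_{c'})-\frac12\sum_e\kappa_e|c_e'|\Big].$$
It follows that
$$e^{\Psi(w)}\le e^{4d^2r/\kappa^2}\sum_{c'\in\mathbb L}\exp\Big(\langle\mu_{c'},w\rangle-Z(\mu_{c'})-\frac12\sum_e\kappa_e|c'_e|\Big).$$

**Summation.** Put $w=\bar M$ and apply Lemma 7:
$$Ee^{\Psi(\bar M)}\le e^{4d^2r/\kappa^2+r/L}\prod_e\sum_{k\in\mathbb Z}e^{-(q(e)+1)|k|}.$$
Each factor is at most $\exp(2e^{-q(e)})$. Since $\sum_q2^qe^{-q}<\infty$, the product is at most $\exp(Cdr/L)$. Finally $r/L\le4dr/\kappa^2$. ∎

## 4. The lower bound

### 4.1 A barrier function

Let $\kappa\ge4$ and $\ell\ge0$. Put $H(x)=x^2/2$ for $0\le x\le1$ and $H(x)=x-\frac12$ for $x\ge1$. Define
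$$\psi(u)=1-H\big((|u|-\ell)_+/\kappa\big),\qquad f_\ell=(\psi_+)^2 .$$
The function $f_\ell$ is $C^1$, even, and nonincreasing in $|u|$. It equals $1$ on $[-\ell,\ell]$, and it is positive exactly when $|u|<\ell+3\kappa/2$.

**Lemma 9.** For all $u\in\mathbb R$ and $s\ge0$,
$$f_\ell(u+1)-f_\ell(u)-sf_\ell'(u)\ge-\big((s-1)^2+4s/\kappa^2\big)f_\ell(u).$$

*Proof.* This is trivial if $\psi(u)\le0$, so assume $\psi(u)>0$.

We have $|\psi'|\le1/4$ and $\psi''\ge-\kappa^{-2}$ almost everywhere, and $\psi''=0$ where $\psi<1/2$. The Taylor remainder on $[u,u+1]$ is therefore at least $-1/(2\kappa^2)$, and it vanishes unless $\psi(u)\ge1/4$. Thus
$$\psi(u+1)\ge(1-2\kappa^{-2})\psi(u)+\psi'(u).$$
Now apply the inequality $(y_+)^2\ge2\sigma y-\sigma^2$, valid for $\sigma\ge0$, with $y=\psi(u+1)$ and $\sigma=s\psi(u)$. This gives
$$f_\ell(u+1)\ge(2s-s^2-4s/\kappa^2)f_\ell(u)+sf_\ell'(u).\qquad∎$$

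We use the lemma through the following **stopping principle**. Suppose a right-continuous process $\Phi_t\in[0,1]$ starts at $1$ and has drift at least $-c(t)\Phi_t$ until it first vanishes, where $c\ge0$ is deterministic. Then it stays positive on $[0,r]$ with probability at least $\exp(-\int_0^rc)$. Indeed, $\Phi_t\exp(\int_0^tc)$, stopped at its first zero, is a submartingale.

### 4.2 The tube estimate

**Proposition 10.** If $K\ge Cd^8$, then every $m\in\mathcal A$ satisfies
$$P(\|M-m\|\le K)\ge\exp\big(-S(m)-C-Cd^8r/K^2\big).$$

*Proof.* It suffices to prove the bound for the radius $6K$, where $K\ge80d^8$ is an integer. We may assume $S(m)<\infty$. We may also assume $K\le n$, because $\mathcal A$ has diameter at most $n$.

**Step 1: continuous time and padding.** Let the urns receive balls according to independent Poisson processes of rate $1/n$. Let $\Pi(t)$ be the total number of balls by time $t$. The successive urns hit are independent and uniform, so they define $M$.

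Choose $K$ urns, and consider the *padded system* in which these urns start at level $*$. It receives the same balls. In the padded system, let $X_i(t)$ count the balls received at level $i$ by time $t$, and let $\hat N_i(t)$ count the urns at level $i$. Each urn receives at most one ball at each level $i\le I$. Hence
$$|X_i(t)-M_i(\Pi(t))|\le K\quad(i\le I),\qquad \hat N_*(t)\ge K. \tag{8}$$
Let $Y$ be the finite-dimensional vector with entries $Y_{i,t}=X_i(t)$ for $i\le I$ and $Y_{*,t}=\Pi(t)$, where $t=1,\dots,r$.

**Step 2: a law with small entropy and the right mean.** Let $R$ be the law under which the urns are independent, and an urn with original initial level $k$ has arrival times of law $\mathsf Q_k$, as in Section 2. Formula (5) with $\lambda'\equiv1/n$ gives
$$D(R\|P)\le S^\varepsilon(m)+d\varepsilon r/n.$$

For every level $i$, the difference $m_i(t)-E_RM_i(\Pi(t))$ equals $\varepsilon$ times the sum over $k$ of the $\mathsf Q_k$-expected number of balls received at level $i$ by time $t$. For $i\le I$ this is at most $d\varepsilon$. For $i=*$ it is at most
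$$d\int_0^r\frac{\varepsilon\,\dot m_*}{\nu_*^m+\varepsilon}\,dt .$$
This tends to $0$ with $\varepsilon$, because $S(m)<\infty$ forces $\dot m_*=0$ almost everywhere on $\{\nu_*^m=0\}$.

So for small $\varepsilon$, the vector $y=E_RY$ satisfies
$$D(R\|P)\le S(m)+1,\qquad|y_{i,t}-m_i(t)|\le K+1\quad(i\le I),\qquad t-1\le y_{*,t}\le t. \tag{9}$$

**Step 3: a penalised tilt.** The function $G(\varphi)=\log Ee^{\varphi\cdot Y}$ is finite and smooth. The entropy inequality gives $\varphi\cdot y-G(\varphi)\le S(m)+1$ for all $\varphi$. Hence
$$\varphi\cdot y-G(\varphi)-K|\varphi|_1$$
attains its maximum. Fix a maximiser $\varphi$, and put
$$b=|\varphi|_1,\qquad dQ=e^{\varphi\cdot Y-G(\varphi)}dP,\qquad y^\circ=E_QY=\nabla G(\varphi).$$
The optimality conditions are $|y-y^\circ|_\infty\le K$ and $\varphi\cdot(y-y^\circ)=Kb$.

Let $\mathcal E=\{|Y-y^\circ|_\infty\le K/2\}$. On $\mathcal E$ we have $\varphi\cdot Y\le\varphi\cdot y-Kb/2$. Therefore
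$$P(\mathcal E)\ge e^{-S(m)-1+Kb/2}\,Q(\mathcal E). \tag{10}$$
On $\mathcal E$, (8) and (9) give
$$|M_i(\Pi(t))-m_i(t)|\le\tfrac72K+1,\qquad|\Pi(t)-t|\le\tfrac32K+1$$
for $i\le I$ and integer $t\le r$. It follows that $\|M-m\|\le5K+3\le6K$ on $\mathcal E$.

It remains to prove
$$Q(\mathcal E)\ge\exp\big(-Kb/2-C-Cd^8r/K^2\big). \tag{11}$$

**Step 4: the structure of $Q$.** Put
$$\mu_i(s)=\sum_{t\ge s}\varphi_{i,t},\qquad \mu_i(\infty)=0,\qquad\rho(s)=e^{\mu_*(s)}/n,\qquad\Lambda(t)=\int_0^t\rho .$$
Under $Q$ the urns are independent. The arrivals at each urn have the law of a Poisson process of intensity $\rho$, reweighted by $\exp\sum_{i\le I}\mu_i(\tau_i)$. Here $\tau_i$ is the time at which the urn receives a ball at level $i$ in the padded system. This has three consequences.

(a) By Doob's transform, an urn at level $i\le I$ receives balls at the bounded deterministic rate $\lambda^\circ_i=\rho e^{\mu_i}w_{i+1}/w_i$. Here $w_i(s)$ is the expected remaining weight for an urn at level $i$ at time $s$, and $w_*=1$. At level $*$ the rate is $\lambda^\circ_*=\rho$.

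(b) Let $\mathcal G$ be generated by the times $\tau_0,\dots,\tau_I$ of all urns. Given $\mathcal G$, the process $X_*$ is Poisson with intensity $g=\rho\hat N_*$.

(c) The logarithm of the weight has oscillation at most $b$, so the normalised weight is at most $e^b$. A Poisson variable of mean $\Lambda$ is at most $I$ with probability at most $2^Ie^{-\Lambda/2}$. Hence, with $\nu^\circ=E_Q\hat N$,
$$n-\nu_*^\circ(t)\le n\,e^{b+I-\Lambda(t)/2}. \tag{12}$$

Put $m_i^\circ=E_QX_i$, $u_i=X_i-m_i^\circ$ and $u_{-1}=0$. Then
$$\dot m_i^\circ=\lambda^\circ_i\nu_i^\circ,\qquad\hat N_i-\nu_i^\circ=u_{i-1}-u_i\quad(i\le I),\qquad\hat N_*-\nu^\circ_*=u_I .$$
Also $r^\circ:=\sum_im_i^\circ(r)=y^\circ_{*,r}\le r+K$. Set $\kappa=K/(20d^2)\ge4$.

**Step 5: confining levels $0,\dots,I$.** Put $\ell_i=2\kappa(i+1)$ and $\Phi=\prod_{i\le I}f_{\ell_i}(u_i)$. Write $\nabla f(u)=f(u+1)-f(u)$. By (a), the drift of $\Phi$ under $Q$ is
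$$\sum_{i\le I}\Big[\dot m_i^\circ\big(\nabla f_{\ell_i}-f_{\ell_i}'\big)(u_i)+\lambda^\circ_i(u_{i-1}-u_i)\nabla f_{\ell_i}(u_i)\Big]\prod_{j\le I,\ j\ne i}f_{\ell_j}(u_j).$$

While $\Phi>0$ we have $|u_{i-1}|\le\ell_i-1$. The increment $\nabla f_{\ell_i}(u_i)$ can be negative only if $u_i>\ell_i-1$, and positive only if $u_i<-\ell_i$. So the second term in each bracket is nonnegative, however large $\lambda_i^\circ$ is.

By Lemma 9 with $s=1$, the drift is then at least $-4\kappa^{-2}\Phi\sum_{i\le I}\dot m_i^\circ$. Let
$$\mathcal B=\{|u_i(t)|\le2d\kappa\text{ for all }i\le I,\ t\le r\}\in\mathcal G .$$
Since $m_i^\circ\le n$ for $i\le I$, the stopping principle gives
$$Q(\mathcal B)\ge\exp\big(-4\min(r^\circ,dn)/\kappa^2\big). \tag{13}$$

**Step 6: confining level $*$.** Call a time $t\le r$ *early* if $\Lambda(t)\le2d$, *late* if $\Lambda(t)>2d+2b$, and *intermediate* otherwise. At late times, (12) gives
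$$n-\nu_*^\circ(t)\le n\,e^{-2}e^{-(\Lambda(t)-2d-2b)/2}\le n/2. \tag{14}$$

Let $\tilde g=g$ at early times, and $\tilde g=\rho\nu_*^\circ=\dot m_*^\circ$ at other times. On $\mathcal B$,
$$\Big|\int_0^t\tilde g-m_*^\circ(t)\Big|\le\int_{\rm early}\rho|u_I|\le4d^2\kappa. \tag{15}$$

Put $v(t)=X_*(t)-\int_0^t\tilde g$. Condition on $\mathcal G$ and use (b). Apply the stopping principle to $f_0(v)$, using Lemma 9 with $s=\tilde g/g$. This gives
$$Q\Big(\sup_t|v(t)|\le2\kappa\ \Big|\ \mathcal G\Big)\ge\exp\Big(-\int_0^r\frac{(\tilde g-g)^2}g-\frac4{\kappa^2}\int_0^r\tilde g\Big). \tag{16}$$
On $\mathcal B\cap\{\sup|v|\le2\kappa\}$ we have
$$|\Pi-E_Q\Pi|\le\sum_i|u_i|\le2d^2\kappa+4d^2\kappa+2\kappa\le K/2 ,$$
so this event is contained in $\mathcal E$.

We now bound the exponent in (16) on $\mathcal B$. By (15), $\int_0^r\tilde g\le r+2K$. The integrand $(\tilde g-g)^2/g$ vanishes at early times and equals $\rho u_I^2/\hat N_*$ at other times.

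Since $\hat N_*\ge K$, the intermediate times contribute at most $2b(2d\kappa)^2/K\le Kb/2$.

Since $\nu_*^\circ\ge K\ge2|u_I|$, we have $\hat N_*\ge\nu_*^\circ/2\ge n/4$ at late times. These times contribute at most
$$V:=\frac4n\int_{\rm late}\rho u_I^2\,dt .$$
Altogether,
$$Q(\mathcal E)\ge e^{-Kb/2-4(r+2K)/\kappa^2}\,E_Q[e^{-V};\mathcal B]. \tag{17}$$

**Step 7: the late times.** Suppose first that $\kappa^2<16dn$. By (14), $\int_{\rm late}\rho\le2r^\circ/n$. So on $\mathcal B$,
$$V\le32d^2\kappa^2r^\circ/n^2\le Cd^4r^\circ/\kappa^2 .$$
With (13), this gives $E_Q[e^{-V};\mathcal B]\ge\exp(-Cd^4r^\circ/\kappa^2)$.

Suppose instead that $\kappa^2\ge16dn$. Then $Q(\mathcal B)\ge3/4$ by (13). The variable $n-\hat N_*(t)$ is a sum of independent indicators, so $E_Qu_I^2\le n-\nu_*^\circ$. By (14), $E_QV\le8e^{-2}<2$. Hence $Q(V>8)\le1/4$, and $E_Q[e^{-V};\mathcal B]\ge e^{-8}/2$.

In both cases (17) gives
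$$Q(\mathcal E)\ge\exp\big(-Kb/2-C-Cd^8(r+K)/K^2\big).$$
Since $K\ge d^8$, this is (11). Together with (10), it proves the proposition. ∎

## 5. Proof of Theorem 1

On $\{M\in A\}$ we have $S_K(M)\ge S(A^K)$. By Markov's inequality and Propositions 8 and 10, there is an absolute constant $C_1$ such that for $K\ge C_1d^8$,
$$P(M\in A)\le e^{-S(A^K)+\Delta(K)},\qquad P(\|M-m\|\le K)\ge e^{-S(m)-\Delta(K)}, \tag{18}$$
where $\Delta(K)=C_1(d+d^8r/K^2)$. It remains to remove the additive term $C_1d$.

Let $K\ge4C_1d^8$, and let $C_2$ be a large absolute constant. If $K^2<C_2d^4r$, then $\Delta(K)\le Cd^8r/K^2$, and (2) and (3) follow from (18).

Now assume $K^2\ge C_2d^4r$, and put $x=K^2/(128r)$. For $C_2$ large enough, $x\ge2$ and $\Delta(K/2)\le\Delta(K/4)\le x$.

If $\sigma:=\|m-z\|>K/2$, put $m'=m+\frac K{2\sigma}(z-m)$. Then $\|m'-m\|=K/2$. Convexity and (6) give
$$S(m')\le\Big(1-\frac K{2\sigma}\Big)S(m)\le S(m)-\frac{K\sigma}{8r}\le S(m)-x. \tag{19}$$

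*Upper bound.* If $z\in A^K$, then $S(A^K)=0$ and there is nothing to prove. Otherwise (19) applies to every $m\in A^{K/2}$, so $S(A^{K/2})\ge S(A^K)+x$. Then (18) at radius $K/2$ gives $P(M\in A)\le e^{-S(A^K)}$.

*Lower bound.* Let $m\in A$. If $\|m-z\|>K/2$, apply (18) to $m'$ at radius $K/2$. This gives $P(\|M-m\|\le K)\ge e^{-S(m)}$.

If $\|m-z\|\le K/2$, apply the upper bound in (18) at radius $K/4$, together with (6):
$$P(\|M-z\|>K/2)\le e^{-K^2/(64r)+x}=e^{-x}\le1/x .$$
Hence $P(\|M-m\|\le K)\ge1-1/x\ge e^{-2/x}=e^{-256r/K^2}$.

Taking the supremum over $m\in A$ proves (3). ∎

## 6. Proof of Theorem 2

In this proof, $c'$, $\sigma$ and $p$ denote positive constants depending only on $\eta$. By taking $c$ small, we may assume that $n/K^2$ is as large as needed.

Put $T=\lfloor\eta n/4\rfloor$ and $p_k=N_0(k)/n$. For $k\le2T$ we have $p_k\ge\eta/2$. Thus $M_0(T)$ stochastically dominates a binomial variable with parameters $T$ and $\eta/2$. The event $\Omega=\{M_0(T)\ge\eta T/4\}$ therefore has probability at least $1-e^{-c'n}$. On $\Omega$ we have $p_k(1-p_k)\ge\sigma^2$ for $T\le k\le2T$.

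Let $L=\lceil50K^2/\sigma^2\rceil$. Choose $\lfloor T/L\rfloor\ge c'n/K^2$ consecutive blocks of $L$ throws in $[T,2T]$. For each block put
$$\zeta=\sum_{k\in\text{block}}\big(M_0(k+1)-M_0(k)-p_k\big).$$
This is a sum of martingale differences bounded by $1$. On $\Omega$, conditionally on the throws before the block, $E\zeta^2\ge\sigma^2L\ge50K^2$. Azuma's inequality gives $E\zeta^4\le CL^2$. By the Paley–Zygmund inequality, $|\zeta|\ge5K$ with conditional probability at least $p$. Call such a block *good*.

By binomial domination, there are at least $c'n/K^2$ good blocks, except on an event of probability at most $2e^{-c'n/K^2}$.

Suppose $\|m-M\|\le K$. Since $L\le n/4$, each good block satisfies
$$\Big|\int_{\rm block}(\dot m_0-\nu_0^m/n)\,dt\Big|\ge5K-2K-\frac{L(K+1)}n\ge2K .$$
Pinsker's inequality gives $D(\theta\|\gamma)\ge2(\theta_0-\gamma_0)^2$. By Cauchy–Schwarz, each good block therefore contributes at least $8K^2/L\ge c'$ to $S(m)$. This proves (4).

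For the two consequences, note that $cn/K^2\ge1$, so $P(M\in A)\ge1/2$, while $S(A^K)\ge cn/K^2$. Also, $M\in\{z\}^K$ implies $S_K(M)=0$. ∎

## 7. Proofs of the corollaries

**Corollary 3.** Put $F^*=\max(F-S)$. If $\|m-M\|\le K$, then $F(M)\le F^*+K+S(m)$. Hence $F(M)\le F^*+K+S_K(M)$. In the other direction, every $m$ satisfies
$$Ee^{F(M)}\ge e^{F(m)-K}P(\|M-m\|\le K).$$
By Propositions 8 and 10, the error is at most $K+\Delta(K)$. Take $K=C_1d^8r^{1/3}$.

For sharpness, use (4) with $K=n^{1/3}$ and the functionals
$$F_1(w)=-\|w-z\|,\qquad F_2(w)=\min_{m\in\mathcal A}\big(S(m)+\|w-m\|\big).$$
Both are $1$-Lipschitz, and $F_1^*=F_2^*=0$. We have $Ee^{F_1(M)}\le e^{-K}+e^{-cn/K^2}\le2e^{-cn^{1/3}}$. Since $F_2\ge\min(K,S_K)$, we also have $Ee^{F_2(M)}\ge\frac12e^{cn^{1/3}}$. ∎

**Corollary 4.** Put $r=\lceil\beta n\rceil$ and $\alpha_n=\Gamma^n(0)$.

*Upper bounds.* Let $\mathcal C$ be a closed set of paths. Apply (2) with $K=\sqrt n$, and use (1). Then $\log P(\Gamma^n\in\mathcal C)\le-nJ_n+O(1)$, where $J_n$ is the infimum of $J$ over paths that start at $\alpha_n$ and lie within uniform distance $3/\sqrt n$ of $\mathcal C$.

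Paths of finite cost are uniformly Lipschitz. Compactness and lower semicontinuity therefore give
$$\liminf_nJ_n\ge\inf\{J(\gamma):\gamma\in\mathcal C,\ \gamma(0)=\alpha\}.$$
This is the LDP upper bound. Applying it to closed balls around $\gamma$, with radii decreasing to $0$, gives the upper bound for shrinking tubes.

*Lower bounds.* Let $\gamma(0)=\alpha$ and $J(\gamma)<\infty$, and continue $\gamma$ beyond $\beta$ at zero cost. Put
$$\varepsilon_n=|\alpha_n-\alpha|_\infty\big/\min\{\alpha_i:\alpha_i>0\}.$$
For large $n$ we can write $\alpha_n=(1-\varepsilon_n)\alpha+\varepsilon_n\alpha_n'$, where $\alpha_n'$ is a probability vector. Let $\zeta_n$ be the zero-cost path from $\alpha'_n$. The path $(1-\varepsilon_n)\gamma+\varepsilon_n\zeta_n$ starts at $\alpha_n$, lies within $\varepsilon_n$ of $\gamma$, and costs at most $J(\gamma)$. By (3) and (1),
$$P\Big(\sup_{x\le\beta}|\Gamma^n(x)-\gamma(x)|_\infty\le\varepsilon_n+\frac{2K+1}n\Big)\ge\exp\Big(-nJ(\gamma)-C_I\frac r{K^2}\Big).$$
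Taking $K=\sqrt n$ gives the LDP lower bound. Taking $K=n\delta_n/4\to\infty$ gives the lower bound for shrinking tubes.

*Necessity of $n\delta_n\to\infty$.* Start with all urns empty, and let $\gamma$ be the zero-cost path. If $n\delta_n$ is bounded, then by (1) the tube event forces $\|M-z\|\le K$ on $[0,\lfloor\beta n\rfloor]$, for some fixed $K$. By Theorem 2 its probability is exponentially small in $n$, although $J(\gamma)=0$. ∎
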